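\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\TZ}{\frac1T\Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted representations from two commuting actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a finite order automorphism of a vertex operator algebra $V$.
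We give a short proof of the theorem of Dong, Li and Mason relating
$A_g(V)$-modules to admissible $g$-twisted $V$-modules. Two families of
operators on a space of linear maps out of $V$ are shown to commute, and
the twisted Jacobi identity follows by evaluation at the vacuum. From this
we deduce the associativity of $A_g(V)$, the functors between the two
categories, and the bijection between their simple objects.
\end{abstract}

\maketitle

\section{Introduction}

Twisted modules are the raw material of orbifold theory, and a basic
tool for classifying them is a theorem of Dong, Li and Mason \cite{DLM},
which extends Zhu's theorem \cite{Z} for $g=1$. It attaches to a vertex
operator algebra $V$ and an automorphism $g$ of finite order an associative
algebra $A_g(V)$, together with functors
\[
\{A_g(V)\text{-modules}\}\
\overset{L}{\underset{\Omega}{\rightleftarrows}}\
\{\text{admissible $g$-twisted $V$-modules}\}
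\]
such that $\Omega\circ L\cong\mathrm{id}$. Each $A_g(V)$-module $U$ is the
degree zero part of a universal module $\bar M(U)$, of which $L(U)$ is a
quotient. The two functors are inverse equivalences on completely reducible
objects, and so they match the simple objects. These statements are
Theorems 2.4, 5.3, 6.2, 6.3 and 7.2 of \cite{DLM}. We prove them here, in
the same generality, as Theorems \ref{tA}, \ref{tL}, \ref{tM} and \ref{tS}.

The difficulty lies in producing a space which has $U$ in degree zero and
on which the twisted Jacobi identity holds. Zhu does this with correlation
functions. In \cite{L1} and \cite{DLM} one induces a module for a Lie
algebra of modes and verifies weak associativity on a quotient, having first
established the algebra structure by a separate calculation. For other
treatments see \cite{NT}, \cite{DK}, \cite{R}, \cite{DJ} and \cite{Y}, and
for a short proof of the associativity of Zhu's algebra see \cite{EH}.

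Our starting point is the following. If $w$ is a vector of an admissible
module $M$, the degree zero component of $Y_M(v,1)w$ defines a linear map
from $V$ to $M(0)$. One can insert a mode on either side of $Y_M(v,1)$, and
both operations can be written in terms of $V$ alone. They therefore make
sense, before any module is known, on a space $D(U)$ of linear maps
$V\to U$. This idea is H.~Li's. It underlies his regular representation
\cite{L2} and its twisted form, due to Li and Sun \cite{LS}, and these are
the works closest to ours. Our $D(U)$ is a graded variant of their space,
written in another coordinate. The two commuting actions, the relation
(\ref{pf}) between them, and the realization of $L(U)$ inside $\Hom(V,U)$
all have counterparts in \cite{L2}, \cite{L3} and \cite{LS}. Regular
representations are applied to twisted Zhu algebras and their bimodules in
\cite{Zy} and \cite{XH}; the latter also detects relations by evaluating at
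the vacuum, as we do in Theorem \ref{tA}.

In \cite{L2} and \cite{LS} the Jacobi identity for each action is
established by a formal calculation, and the commutativity of the two
actions is a further result. What is new here, as far as we know, is that
\emph{the commutativity implies the Jacobi identity}. Commutativity itself
is just an estimate of orders of vanishing. Once it is known, the difference
between the two sides of the Jacobi identity for one action commutes with the
other action. Such an operator vanishes as soon as it vanishes at the vacuum,
and there the identity is a partial fraction decomposition. This step is
modelled on Goddard's uniqueness theorem \cite{G}, and on the fact that an
operator commuting with the right multiplications of a ring is determined
by its value at $1$. We need no induced modules for Lie algebras, correlation
functions, changes of coordinate or binomial identities. Nor do we assume
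Zhu's theorem: the associativity of $A_g(V)$ is a consequence of the
construction.

Sections 2 and 3 express $O_g(V)$ and the twisted Jacobi identity in terms of
functions on the line punctured at $0,1,\infty$, as is customary for
conformal blocks \cite{NT}, \cite{GLZ}. Section 4 constructs $D(U)$ and
contains the new argument. Sections 5, 6 and 7 treat $\Omega$, $L$ and the
simple objects; with $D(U)$ in hand, these are short deductions of a familiar
kind. Section 8 recovers the finiteness theorem for $g$-rational vertex
operator algebras. Only the basic identities of a vertex operator algebra
\cite{FLM}, \cite{FHL} are assumed.

\section{The space $A_g(V)$}

Throughout, $(V,Y,\1,\omega)$ is a vertex operator algebra over $\C$, $g$ is
an automorphism of order $T$, and $V^r$ is the $e^{2\pi ir/T}$-eigenspace of
$g$, where $0\le r<T$; sums of such indices are read modulo $T$. We call $a$
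\emph{homogeneous} if it lies in some $V^r$ and has a weight $\wt a$.
Expressions defined for homogeneous $a$ are extended linearly. Besides the
grading by weight, we use the identities
\begin{gather}
[a_m,b_n]=\sum_{i\ge0}\binom mi(a_ib)_{m+n-i},\label{comm}\\
Y(L(-1)a,z)=\tfrac d{dz}Y(a,z),\qquad Y(a,z)\1=e^{zL(-1)}a.\label{transl}
\end{gather}

Put $F_r=t^{r/T}\C[t,t^{-1},(t-1)^{-1}]$. An element $f\in F_r$ has an
expansion $f(1+z)\in\C((z))$ at $t=1$, in which $(1+z)^{r/T}$ is the binomial
series. It also has expansions at $0$ and $\infty$,
\[
\sum_kf^0_kt^k\in t^{r/T}\C((t)),\qquad
\sum_kf^\infty_kt^k\in t^{r/T}\C((t^{-1})).
\]
Its orders of vanishing there are $\ord_0f=\min\{k\mid f^0_k\ne0\}$ and
$\ord_\infty f=\min\{k\mid f^\infty_{-k}\ne0\}$, and we set
\[
\nu(f)=\min(\ord_0f,\ord_\infty f),\qquad \nu(0)=\infty .
\]
Both orders are additive on products, and neither is lowered by
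$\theta=t\frac d{dt}$. To separate $0$ from $\infty$ we use, for integers
$j\ge1$, the functions $e_j=\bigl(1-(\frac t{t-1})^j\bigr)^j\in F_0$. They
satisfy
\begin{equation}\label{cut}
\ord_0(1-e_j)\ge j,\qquad \ord_\infty e_j\ge j .
\end{equation}
Hence $\ord_0e_j=\ord_\infty(1-e_j)=0$, $\nu(\theta e_j)\ge j$, and
$\nu(e_j-e_{j'})\ge\min(j,j')$.

For homogeneous $a\in V^r$ and $f\in F_r$, define an operator on $V$ by
\[
a\br f=\Res_z(1+z)^{\wt a-1}f(1+z)Y(a,z).
\]
Let $H=\omega\br1=L(-1)+L(0)$.

\begin{lem}\label{lcomm}
Let $a\in V^r$ and $b\in V^s$ be homogeneous, $f\in F_r$ and $h\in F_s$. Then

{\rm(i)} $[a\br f,b\br h]=\sum_{i\ge0}(a_ib)\br{hf_i}$, where
$f_i=\binom{\theta+\wt a-1}{i}f$;

{\rm(ii)} $[H,a\br f]=(Ha)\br f=-a\br{\theta f}$.
\end{lem}

\begin{proof}
For $P,Q\in\C((z))$, formula (\ref{comm}) says that
\[
[\Res_zP\,Y(a,z),\,\Res_zQ\,Y(b,z)]
=\sum_{i\ge0}\Res_z\frac{P^{(i)}}{i!}\,Q\,Y(a_ib,z).
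\]
Take $P=t^{\wt a-1}f$ and $Q=t^{\wt b-1}h$ at $t=1+z$. Since
$P^{(i)}/i!=t^{\wt a-1-i}f_i$ and $\wt(a_ib)=\wt a+\wt b-i-1$, we obtain (i).
The first equality of (ii) is (i) for the pair $\omega\br1$, $a\br f$. For the
second, (\ref{transl}) and integration by parts give
$(L(-1)a)\br f=-a\br{(\theta+\wt a)f}$.
\end{proof}

Let $\delta_r$ be $1$ for $r=0$ and $0$ otherwise, and put
$p_r=t^{\delta_r+r/T}(t-1)^{-1-\delta_r}$. In our notation the two products
of \cite{DLM} are, for $a\in V^r$ and $b\in V$,
\[
a\circ_gb=a\br{p_r}b,\qquad
a*_gb=\begin{cases}a\br{\frac t{t-1}}b&\text{if }r=0,\\
0&\text{if }r\ne0.\end{cases}
\]
By definition $O_g(V)$ is spanned by all $a\circ_gb$, and $A_g(V)=V/O_g(V)$.
Until Section 5 this is only a vector space. For $N\ge0$ put
\[
O_N=\spa\{a\br fb\mid a\in V^r,\ f\in F_r,\ 0\le r<T,\ b\in V,\ \nu(f)>N\}.
\]
The next lemma is a form of \cite[Lemma 2.1.2]{Z}.

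\begin{lem}\label{lO}
$O_0=O_g(V)$, and this space contains $HV$.
\end{lem}

\begin{proof}
The space of $f\in F_r$ with $\nu(f)>0$ has the basis $p_r(t-1)^{-i}$,
$i\ge0$. The operator $\theta$ preserves this space and raises the order of
the pole at $1$ by exactly one, so the $\theta^ip_r$ also form a basis. By
Lemma \ref{lcomm}(ii), $a\br{\theta^ip_r}b=(-1)^i(H^ia)\circ_gb$, which proves
the equality. By (\ref{transl}), $a\circ_g\1$ equals $Ha$ if $r=0$ and $a$ if
$r\ne0$. As $H$ preserves each $V^r$, the inclusion follows.
\end{proof}

\section{Twisted modules}

We index modes by the amount by which they lower degree. For homogeneous $a$
and $k\in\TZ$ we write $a[k]=a_{\wt a-1+k}$, so that
$Y_M(a,z)=\sum_ka[k]z^{-k-\wt a}$. We also write $o(a)=a[0]$.

\begin{de}
A \emph{weak $g$-twisted $V$-module} is a vector space $M$ with operators
$a[k]$, linear in $a\in V$, subject to the following conditions.

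(M1) If $a\in V^r$ then $a[k]=0$ unless $k\in\frac rT+\Z$. For each $a\in V$
and $w\in M$ we have $a[k]w=0$ for $k\gg0$.

(M2) $\1[k]=\delta_{k,0}$.

(M3) For $a\in V^r$, $f\in F_r$, $b\in V$ and $n\in\TZ$,
\begin{equation}\label{jac}
(a\br fb)[n]=\sum_kf^\infty_k\,a[k]\,b[n-k]-\sum_kf^0_k\,b[n-k]\,a[k].
\end{equation}
\end{de}

By (M1), both sums are finite on each vector. This is the usual definition.
Indeed, the coefficients of the twisted Jacobi identity are the equations
\[
\sum_{i\ge0}\binom pi(a_{l+i}b)_{p+q-i}
=\sum_{i\ge0}(-1)^i\binom li
\bigl(a_{p+l-i}b_{q+i}-(-1)^lb_{q+l-i}a_{p+i}\bigr)
\]
for $l\in\Z$, $p\in\frac rT+\Z$ and $q\in\TZ$. With $p=\wt a-1+m$ and
$q=\wt b-1+n-l-m$, this equation is (\ref{jac}) for $f=t^m(t-1)^l$, and such
functions span $F_r$.

\begin{de}
A weak $g$-twisted module is \emph{admissible} if it is given a grading
$M=\bigoplus_{n\in\TZ,\,n\ge0}M(n)$ with $a[k]M(n)\subset M(n-k)$. Morphisms
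of admissible modules preserve the grading. A nonzero admissible module is
\emph{simple} if its only graded submodules are $0$ and itself.
\end{de}

For any weak $g$-twisted module $M$, let
\[
\Omega(M)=\{w\in M\mid a[k]w=0\text{ for all }a\in V\text{ and }k>0\}.
\]
If $M$ is admissible, $\Omega(M)$ is a graded subspace, and it contains the
lowest nonzero piece of every nonzero graded submodule.

\section{The twisted module $D(U)$}

Let $U$ be any vector space. For $d\in\TZ$ let $D_d$ be the space of linear
maps $\ph:V\to U$ such that
\[
\ph H=-d\ph\qquad\text{and}\qquad\ph(O_N)=0\ \text{ for some }N.
\]
Put $D=D(U)=\bigoplus_dD_d\subset\Hom(V,U)$. For $\ph\in D$, $a\in V^r$ and
$k\in\frac rT+\Z$ we define two linear maps $V\to U$ by
\begin{equation}\label{act}
a[k]\ph=-\ph\circ a\br{t^ke_j},\qquad
a\{k\}\ph=\ph\circ a\br{t^k(1-e_j)}\qquad(j\gg0).
\end{equation}
Both are declared to be zero if $k\notin\frac rT+\Z$. From now on we omit the
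sign $\circ$. If $\ph(O_N)=0$, then (\ref{cut}) shows that the right-hand sides
do not depend on $j$ once $j>N+|k|$, and that
\begin{equation}\label{trunc}
a[k]\ph=0\ \text{ for }k>N,\qquad a\{k\}\ph=0\ \text{ for }k<-N.
\end{equation}

\begin{lem}\label{lD}
{\rm(i)} The operators $a[k]$ and $a\{k\}$ map $D_d$ into $D_{d-k}$.

{\rm(ii)} Every $a[k]$ commutes with every $b\{l\}$.

{\rm(iii)} For $\ph\in D$, $a\in V^r$ and $f\in F_r$,
\begin{equation}\label{pf}
\ph\,a\br f=\sum_kf^\infty_k\,a\{k\}\ph-\sum_kf^0_k\,a[k]\ph .
\end{equation}
\end{lem}

\begin{proof}
Let $\ph\in D_d$ with $\ph(O_N)=0$, and let $a,b$ be homogeneous.

(i) Let $f$ be $t^ke_j$ or $t^k(1-e_j)$, with $j>N+|k|$. If $\nu(h)$ and
$\nu(h)+\nu(f)$ both exceed $N$, then Lemma \ref{lcomm}(i) gives
\[
\ph\,a\br f\,b\br h=\ph\,b\br h\,a\br f+\sum_i\ph\,(a_ib)\br{hf_i}=0 .
\]
Thus $\ph\,a\br f$ kills some $O_{N'}$. Moreover
$\theta f-kf=\pm t^k\theta e_j$ has $\nu>N$, so Lemma \ref{lcomm}(ii) gives
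\[
\ph\,a\br fH=\ph H\,a\br f+\ph\,a\br{\theta f}=(k-d)\,\ph\,a\br f .
\]

(ii) Put $f=t^ke_j$ and $h=t^l(1-e_j)$, with $j$ so large that (\ref{act})
applies to $\ph$, $a[k]\ph$ and $b\{l\}\ph$. Then
\[
a[k]\,b\{l\}\ph-b\{l\}\,a[k]\ph=\ph\,[a\br f,b\br h]
=\sum_i\ph\,(a_ib)\br{hf_i}.
\]
Now $h$ vanishes to high order at $0$, and each $f_i$ does so at $\infty$.
Precisely, $\nu(hf_i)\ge j-|k+l|$ for all $i$. So the sum is zero for large $j$.

(iii) Put $P=\sum_{k\le N}f^0_kt^k$ and $Q=\sum_{k\ge-N}f^\infty_kt^k$; these
are finite sums. For large $j$ the function
\[
f-Pe_j-Q(1-e_j)=(f-P)e_j+(f-Q)(1-e_j)
\]
has $\nu>N$. Hence $\ph\,a\br f=\ph\,a\br{Pe_j}+\ph\,a\br{Q(1-e_j)}$, which is
(\ref{pf}) by (\ref{act}) and (\ref{trunc}).
\end{proof}

Let $\ep:D\to U$ be evaluation at the vacuum, $\ep(\ph)=\ph(\1)$.

\begin{lem}\label{lvac}
{\rm(i)} $\ep(D_d)=0$ for $d\ne0$, and $\ep\,a[k]=\ep\,a\{k\}$.

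{\rm(ii)} $\ph(a)=\ep(a[d]\ph)=\ep(a\{d\}\ph)$ for $\ph\in D_d$ and $a\in V$.

{\rm(iii)} Let $J$ be a homogeneous operator on $D$ which commutes with every
$c\{l\}$. If $\ep J=0$, then $J=0$.
\end{lem}

\begin{proof}
(i) The first claim holds because $H\1=0$. The second holds because
$a\{k\}\ph-a[k]\ph=\ph\,a\br{t^k}$, while $a\br{t^k}\1=0$ by (\ref{transl}).

(ii) Let $a\in V^r$ and $f=t^{r/T}/(t-1)$. Then $a\br f\1=a$, and
$f^\infty_k-f^0_k=1$ for all $k\in\frac rT+\Z$. Evaluating (\ref{pf}) at $\1$
and using (i), we get $\ph(a)=\sum_k\ep(a[k]\ph)$. As $a[k]\ph\in D_{d-k}$,
only $k=d$ contributes.

(iii) Let $\ph$ be homogeneous, with $J\ph\in D_d$. For every $c\in V$,
\[
(J\ph)(c)=\ep(c\{d\}J\ph)=\ep(J\,c\{d\}\ph)=0.\qedhere
\]
\end{proof}

We come to the result on which everything else rests.

\begin{thm}\label{tD}
The operators $a[k]$ make $D(U)$ a weak $g$-twisted $V$-module.
\end{thm}

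\begin{proof}
Condition (M1) holds by definition and (\ref{trunc}). Let $J$ be either
$\1[n]-\delta_{n,0}$, or the left side of (\ref{jac}) minus its right side.
By Lemma \ref{lD}, $J$ maps $D_d$ into $D_{d-n}$ and commutes with every
$c\{l\}$. By Lemma \ref{lvac}(i) and (iii), it is enough to show that
$\ep(J\ph)=0$ for $\ph\in D_n$.

In the first case, $\ep(\1[n]\ph)=\ph(\1)=\delta_{n,0}\,\ep(\ph)$. In the
second case, $a[k]\ph$ and $a\{k\}\ph$ lie in $D_{n-k}$, so Lemmas \ref{lvac}
and \ref{lD}(ii) give
\begin{align*}
\ep\bigl((a\br fb)[n]\ph\bigr)&=\ph(a\br fb),\\
\ep\bigl(b[n-k]\,a[k]\ph\bigr)&=(a[k]\ph)(b),\\
\ep\bigl(a[k]\,b[n-k]\ph\bigr)&=\ep\bigl(a\{k\}\,b[n-k]\ph\bigr)
=\ep\bigl(b[n-k]\,a\{k\}\ph\bigr)=(a\{k\}\ph)(b).
\end{align*}
Thus the equation $\ep(J\ph)=0$ is (\ref{pf}) evaluated at $b$.
\end{proof}

\section{The algebra $A_g(V)$ and the functor $\Omega$}

For a subset $S$ of a weak $g$-twisted module, let $V[k]S$ be the span of the
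vectors $v[k]w$ with $v\in V$ and $w\in S$. The following lemma records
standard consequences of the Jacobi identity (cf.\ \cite{Z}, \cite{L1},
\cite{DLM}).

\begin{lem}\label{ltop}
Let $M$ be a weak $g$-twisted module and $w\in\Omega(M)$.

{\rm(i)} $o(O_g(V))w=0$, and $o(a*_gb)w=o(a)o(b)w$ for $a,b\in V$.

{\rm(ii)} $a^1[k_1]\cdots a^m[k_m]w\in V[k_1+\dots+k_m]w$ for all $a^i\in V$.
In particular, each $o(b)$ preserves $\Omega(M)$.
\end{lem}

\begin{proof}
Let $a\in V^r$ and $f\in F_r$ with $\ord_0f>0$. On $w$, (\ref{jac}) reduces to
\begin{equation}\label{top}
(a\br fb)[n]w=\sum_{i\ge n}f^\infty_i\,a[i]\,b[n-i]w .
\end{equation}
Let $n=0$. The right side is zero if $f=p_r$, and it is $o(a)o(b)w$ if $r=0$
and $f=t/(t-1)$. If $r\ne0$, both $a*_gb$ and $o(a)$ vanish. This proves (i).

For (ii) it suffices, by induction, to show that $a[k]b[l]w\in V[k+l]w$. We may
assume $k\in\frac rT+\Z$ and $l\le0$. Take $n=k+l$ and $f=t^k(1-e_j)$ with $j$
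large. Then $\ord_0f>0$, and $f^\infty_i=\delta_{i,k}$ for $i\ge n$, so the
right side of (\ref{top}) is $a[k]b[l]w$. Finally,
$a[k]o(b)w\in V[k]w=0$ for $k>0$.
\end{proof}

Write $\bar a$ for the class of $a$ in $A_g(V)$.

\begin{thm}\label{tA}
The space $O_g(V)$ is a two-sided ideal for $*_g$. The quotient $A_g(V)$ is an
associative algebra (possibly zero) with identity $\bar\1$, in which
$\bar\omega$ is central. For every weak $g$-twisted module $M$, the map
$\bar a\mapsto o(a)$ makes $\Omega(M)$ an $A_g(V)$-module, and $\Omega$ is a
functor.
\end{thm}

\begin{proof}
Take for $U$ the vector space $V/O_g(V)$, and let $\pi:V\to U$ be the quotient
map. By Lemma \ref{lO} and (\ref{trunc}), $\pi$ lies in $D_0$ and in
$\Omega(D)$. By Lemma \ref{ltop}, the map $o:V\to\End\Omega(D)$ takes $*_g$ to
composition and kills $O_g(V)$. Its kernel is exactly $O_g(V)$, because
\[
\ep(o(a)\pi)=\pi(a)
\]
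by Lemma \ref{lvac}(ii). So $O_g(V)$ is an ideal, and $A_g(V)$ is isomorphic to
a subalgebra of $\End\Omega(D)$, with identity $o(\1)$. Taking $a=\omega$ and
$f=1$ in (\ref{jac}) gives $[o(\omega),o(b)]=o(Hb)$, which vanishes on
$\Omega(D)$ by Lemma \ref{lO}. Hence $\bar\omega$ is central. The last sentence
of the theorem follows from Lemma \ref{ltop}, morphisms being sent to their
restrictions.
\end{proof}

\section{The functor $L$ and generalized Verma modules}

Now let $U$ be a unital $A_g(V)$-module. For $u\in U$ define $\ph_u:V\to U$ by
$\ph_u(v)=\bar vu$. As with $\pi$, we have $\ph_u\in D_0\cap\Omega(D)$.
Moreover $\ep(\ph_u)=u$, and Lemmas \ref{lvac}(ii) and \ref{ltop}(i) give
\[
(o(a)\ph_u)(v)=\ep(o(v)o(a)\ph_u)=\ep(o(v*_ga)\ph_u)=\ph_u(v*_ga)
=\ph_{\bar au}(v).
\]
So $u\mapsto\ph_u$ identifies $U$ with an $A_g(V)$-submodule of $\Omega(D(U))$.
We define $L(U)$ to be the submodule of $D(U)$ generated by $U$, and we put
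$L(U)(n)=L(U)\cap D_n$.

\begin{thm}\label{tL}
$L(U)$ is an admissible $g$-twisted module with $\Omega(L(U))=L(U)(0)=U$. The
assignment $L$ is a functor, and $\Omega\circ L$ is naturally isomorphic to
the identity.
\end{thm}

\begin{proof}
By Lemma \ref{ltop}(ii), $L(U)=\bigoplus_{n\ge0}V[-n]U$, and $V[0]U=U$. If
$\ph\in L(U)(n)$ lies in $\Omega(L(U))$ and $n>0$, then
$\ph(a)=\ep(a[n]\ph)=0$ for all $a$, so $\ph=0$. A morphism $\sigma:U\to U'$
induces a graded morphism $D(U)\to D(U')$, $\ph\mapsto\sigma\ph$, which sends
$\ph_u$ to $\ph_{\sigma u}$. Its restriction to $L(U)$ is $L(\sigma)$.
\end{proof}

Let $\mathcal C$ be the full subcategory of admissible modules $M$ which are
generated by $M(0)$ and satisfy $\Omega(M)=M(0)$. It contains every $L(U)$.
If $M$ lies in $\mathcal C$, every nonzero graded submodule of $M$ has a nonzero
part of degree zero, since its lowest piece lies in $\Omega(M)$.

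\begin{thm}\label{tM}
There is an admissible $g$-twisted module $\bar M(U)$, generated by
$\bar M(U)(0)=U$, with the following properties.

{\rm(i)} For every weak $g$-twisted module $M$, each $A_g(V)$-morphism
$\psi:U\to\Omega(M)$ extends uniquely to a morphism $\bar M(U)\to M$.

{\rm(ii)} $\bar M(U)$ has a largest graded submodule $K$ with $K\cap U=0$. If $M$
lies in $\mathcal C$ and $M(0)=U$, then $\bar M(U)\to M$ is onto with kernel $K$.
In particular $L(U)\cong\bar M(U)/K$.
\end{thm}

\begin{proof}
We use generators and relations. Let $\mathcal T$ be the tensor algebra on
symbols $a[k]$ of degree $-k$, linear in $a\in V^r$, where $0\le r<T$ and
$k\in\frac rT+\Z$. Give $U$ degree zero, and divide $\mathcal T\otimes U$ by the
submodule generated by the elements of negative degree. The quotient satisfies
(M1), so the sums in (\ref{jac}) are finite on it. Impose next the homogeneous
relations (M2), (M3) and $o(a)u=\bar au$ for $u\in U$. The result is an
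admissible module $\bar M(U)$ generated by the image of $U$. By Lemma
\ref{ltop}(ii), this image is the whole of $\bar M(U)(0)$.

Given $\psi$, the $\mathcal T$-morphism $\mathcal T\otimes U\to M$ extending it
kills the elements of negative degree, again by Lemma \ref{ltop}(ii). It
respects the other relations by hypothesis. This proves (i). Taking $M=L(U)$
shows that $U\to\bar M(U)(0)$ is injective.

For $M$ as in (ii), the map $\bar M(U)\to M$ is graded, onto, and bijective in
degree zero. So its kernel is a graded submodule meeting $U$ trivially. Any
other such submodule has an image with no part of degree zero, and this image is
therefore zero. Thus the kernel is the largest such submodule.
\end{proof}

\begin{rem}
In \cite{DLM}, $L(U)$ is defined as the quotient of a module $M(U)$, induced from
$U$ for the Lie algebra of modes, by its largest graded submodule meeting $U$
trivially. There is a graded surjection from $M(U)$ onto our $L(U)$ which is the
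identity on $U$, and the last paragraph of the proof applies to it unchanged.
So the two definitions agree.
\end{rem}

\begin{rem}
Theorem 2.4 of \cite{DLM} also asserts that $\gamma=e^{L(1)}(-1)^{L(0)}$ induces
an anti-isomorphism between $A_g(V)$ and $A_{g^{-1}}(V)$. We do not use this, but
it follows quickly from the theorem on contragredients \cite{FHL}, \cite{X}: if
$M$ is an admissible $g$-twisted module, then $M'=\bigoplus_nM(n)^*$ is an
admissible $g^{-1}$-twisted module on which $a[k]$ acts as the transpose of
$(\gamma a)[-k]$. Take $M=L(A_g(V))$, so that $M(0)$ is a faithful
$A_g(V)$-module. Lemma \ref{ltop}(i) for $M'(0)$ shows that
$\gamma O_{g^{-1}}(V)\subset O_g(V)$ and that
$\gamma(a*_{g^{-1}}b)\equiv\gamma b*_g\gamma a$ modulo $O_g(V)$. Now exchange
$g$ and $g^{-1}$, and use $\gamma^2=1$.
\end{rem}

\section{Simple objects}

The functor $\Omega$ does not see a shift of the grading. As in \cite{DLM}, we
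therefore grade each simple admissible module so that $M(0)\ne0$. In the next
theorem, a completely reducible admissible module is a direct sum of simple ones
graded in this way.

\begin{thm}\label{tS}
The functors $L$ and $\Omega$ are inverse equivalences between the category of
$A_g(V)$-modules and $\mathcal C$. They restrict to inverse equivalences between
completely reducible $A_g(V)$-modules and completely reducible admissible
$g$-twisted $V$-modules, and to inverse bijections between the isomorphism
classes of simple objects.
\end{thm}

\begin{proof}
We know that $\Omega\circ L\cong\mathrm{id}$. For $M$ in $\mathcal C$, Theorem
\ref{tM}(ii) gives an isomorphism $L(\Omega(M))\to M$ which is the identity in
degree zero. It is natural, since a morphism in $\mathcal C$ is determined by its
restriction to degree zero. This proves the first assertion.

Let $M$ be a simple admissible module and $0\ne w\in\Omega(M)\cap M(n)$. By Lemma
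\ref{ltop}(ii), $M=\sum_{k\ge0}V[-k]w$. This lies in degrees at least $n$, so
$n=0$ and $M(0)=A_g(V)w$. Hence $M$ lies in $\mathcal C$ and $\Omega(M)$ is simple.

Conversely, let $U$ be simple. A nonzero graded submodule of $L(U)$ meets $U$ in a
nonzero $A_g(V)$-submodule. So it contains $U$ and equals $L(U)$.

Finally, $\mathcal C$ is closed under direct sums and $\Omega$ commutes with them.
The same is then true of $L$, and the theorem follows.
\end{proof}

\section{$g$-rationality}

One calls $V$ \emph{$g$-rational} if every admissible $g$-twisted module is a direct
sum of simple ones, here with arbitrary shifts of the grading. We end with the
finiteness statements of \cite[Theorem 8.1]{DLM}; the other applications in that
paper are not revisited. The countability argument below is taken from there, but
$D(U)$ replaces the use of contragredient modules.

\begin{thm}
Let $V$ be $g$-rational. Then $A_g(V)$ is finite-dimensional and semisimple, and
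there are finitely many simple admissible $g$-twisted modules up to isomorphism.
Each of them is ordinary: its graded pieces are finite-dimensional, and $L(0)$ acts
on the piece of degree $n$ as $\lambda+n$ for a fixed $\lambda\in\C$.
\end{thm}

\begin{proof}
Every $A_g(V)$-module $U=\Omega(L(U))$ is completely reducible, by Theorem
\ref{tS}. So $A_g(V)$ is a finite product of matrix algebras over division
algebras. These have countable dimension over $\C$, and hence equal $\C$. The first
two assertions follow.

Let $U$ be simple. Then $\bar\omega$ acts on $U$ as a scalar $\lambda$. On $D(U)$ we
have $[L(0),a[k]]=(Ha)[k]=-k\,a[k]$, by (\ref{jac}), (\ref{act}) and Lemma
\ref{lcomm}(ii). So $L(0)$ acts on $L(U)(n)$ as $\lambda+n$.

Let $E$ be the space of $\ph\in D(U)$ such that, for all $a,v\in V$,
\begin{equation}\label{coind}
a\{k\}\ph=0\quad(k<0),\qquad(a\{0\}\ph)(v)=\bar a\,\ph(v).
\end{equation}
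It is a graded submodule by Lemma \ref{lD}. It contains each $\ph_u$, by
(\ref{trunc}) and by (\ref{pf}) with $f=t/(t-1)$. Lemma \ref{lvac}(ii) shows that
$E_d=0$ for $d<0$, that $E_0=U$, and that $\Omega(E)=U$. Thus $E$ is admissible, so
it is a direct sum of simple modules. There is only one summand, because
$\Omega(E)$ is simple. Hence $E=L(U)$.

If $\ph\in E_n$, then $a[k]\ph=0$ for $k>n$, and (\ref{pf}) gives $\ph(O_n)=0$. So
the integer $j$ in (\ref{act}) can be chosen independently of $\ph\in E_n$. The
conditions $\ph(O_n)=0$, $\ph H=-n\ph$ and (\ref{coind}) then describe $E_n$ as the
annihilator, in $\Hom(V,U)=(V\otimes U^*)^*$, of a subspace of $V\otimes U^*$. Thus
$E_n$ is the full dual of a vector space, and its dimension is finite or
uncountable. Since $E_n=V[-n]U$ has a countable spanning set, it is
finite-dimensional.
\end{proof}

\end{document}
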